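\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Kt}{\mathrm K^{\mathrm{top}}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}
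\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\title[The K\"unneth formula for locally compact groupoids]{A Dirac element and the K\"unneth formula for crossed products by locally compact groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any second countable locally compact Hausdorff groupoid with a Haar system. We construct an explicit proper $G$-algebra whose crossed products compute the topological $\K$-theory of $G$ with arbitrary coefficients. From it we obtain a Going-Down principle and a K\"unneth theorem for reduced crossed products, extending results for ample and \'etale groupoids. The coefficient algebra need not be exact. In particular, $C_r^*(G)$ satisfies the K\"unneth formula whenever $G$ satisfies the Baum--Connes conjecture with coefficients. We also prove that topological $\K$-theory is continuous, and that the Baum--Connes conjecture holds for all proper coefficient algebras.
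\end{abstract}
\maketitle

\section{Introduction}

A $\mathrm C^*$-algebra $C$ satisfies the \emph{K\"unneth formula} if, for every $\mathrm C^*$-algebra $B$, the product map $\alpha$ belongs to a natural exact sequence
\begin{equation}\label{eq:K}
0\to\K_*(C)\otimes\K_*(B)\xrightarrow{\alpha}\K_*(C\otimes B)\to\Tor(\K_*(C),\K_*(B))\to0 .
\end{equation}
Here $C\otimes B$ is the minimal tensor product. The class $\cN$ of separable algebras with this property contains the bootstrap class \cite{Sch}, and hence all separable type I algebras. Tu showed that it contains the algebras of a-T-menable groupoids \cite{TuA}.

For crossed products by locally compact groups, Chabert, Echterhoff and Oyono-Oyono \cite{CEO} deduced \eqref{eq:K} from the Baum--Connes conjecture and a \emph{mixed K\"unneth formula}
\begin{equation}\label{eq:M}
0\to\Kt_*(G;A)\otimes\K_*(B)\xrightarrow{\alpha_G}\Kt_*(G;A\otimes B)\to\Tor(\Kt_*(G;A),\K_*(B))\to0 .
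\end{equation}
Write $\cN_G$ for the class of separable $G$-algebras $A$ that have such a sequence for every separable $B$. Building on \cite{Bon}, B\"onicke and Dell'Aiera proved the following.

\begin{thm}[\cite{BD}]\label{thm:BD}
Let $G$ be a second countable ample groupoid and $A$ a separable exact $G$-algebra. If $A|_K\rtimes K\in\cN$ for each compact open subgroupoid $K$, then $A\in\cN_G$. If moreover the assembly map $\mu_{A\otimes B}$ is bijective for all separable $B$, then $A\rtimes_rG\in\cN$.
\end{thm}

B\"onicke and Proietti \cite{BP} extended the underlying Going-Down principle to all \'etale groupoids. Mao \cite{Mao} recently gave a simplicial proof of that extension and applied it to the K\"unneth formula. These arguments use that a proper action is locally induced from a proper open subgroupoid. A general groupoid does not have enough such subgroupoids. We remove both the \'etale hypothesis and the exactness hypothesis. For a $G$-space $Y$, let $A_Y$ denote the pullback of $A$ to $Y$.

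\begin{thm}\label{thm:main}
Let $G$ be a second countable locally compact Hausdorff groupoid with a Haar system, and $A$ a separable $G$-algebra. Suppose that $A_Y\rtimes G\in\cN$ for every proper $G$-space $Y$ with open anchor map. This is automatic if the fibres of $A$ are of type I. Then:
\begin{enumerate}
\item $A\in\cN_G$;
\item $A\rtimes_rG\in\cN$ if and only if $\mu_{A\otimes B}$ is surjective for every separable $B$ with $\K_*(B)=0$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:BD} and its \'etale version are special cases (Proposition \ref{prop:etale}). One might hope to impose the hypothesis only on compact subgroups of the isotropy groups, as for groups. Example \ref{ex:fibres} shows that this is impossible. There is, however, a necessary and sufficient condition, which comes from our main tool.

\begin{thm}\label{thm:dirac}
Let $G$ be as above, with unit space $X$. There are a separable nuclear proper $G$-algebra $P$ and a class $D\in\KK_1^G(P,C_0(X))$ that induce, for every separable $G$-algebra $A$, a natural isomorphism
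\[
\Phi_A\colon\K_{*+1}((A\otimes_XP)\rtimes G)\xrightarrow{\ \cong\ }\Kt_*(G;A).
\]
The map $\mu_A\circ\Phi_A$ is the product with the descent of $1_A\otimes D$. Moreover, $A\in\cN_G$ if and only if $(A\otimes_XP)\rtimes G\in\cN$.
\end{thm}

On the level of $\K$-theory, $D$ thus plays the role of the Dirac morphism obtained in \cite{MN} for groups and in \cite{BP} for \'etale groupoids.

The construction draws on several earlier ideas. The algebra $P$ is a variant of the algebra of Higson, Kasparov and Trout \cite{HKT}. We use their Bott--Dirac operator, with weights that make its resolvent compact, as in \cite{HK,TuA}. The proofs of the Baum--Connes conjecture in \cite{HK,TuA} need a proper affine action. We use instead the regular representation, which always exists, and restrict to the part of its unit ball where the action is proper. This part is modelled on the universal space of Kasparov and Skandalis \cite{KS}. Passing to $L^2(G)$ to make a dilation equivariant is an idea of Baaj and Skandalis \cite{BS}. A Bott class supported near the diagonal is used as in Kasparov duality; see \cite{EM}.

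Section \ref{sec:prelim} collects preliminaries, and Sections \ref{sec:P} and \ref{sec:D} construct $P$ and $D$. In Section \ref{sec:GD} we prove the Going-Down principle and show that $\Phi_A$ is bijective. Sections \ref{sec:cont} and \ref{sec:kun} treat continuity and the K\"unneth formula, and Section \ref{sec:app} contains applications and the counterexample.

\section{Preliminaries on groupoids and $G$-algebras}\label{sec:prelim}

Throughout, $G$ is a second countable locally compact Hausdorff groupoid with unit space $X$, range and domain maps $r,d$, and Haar system $(\lambda^x)$. All $G$-spaces are second countable, locally compact and Hausdorff, and their anchor maps are denoted by $p$. Coefficient algebras are separable. A $G$-algebra is \emph{proper} if it is a $G\ltimes Y$-algebra for some proper $G$-space $Y$.

We use $\otimes_X$ only when one factor is nuclear, so it is exact and continuous in each variable. A subscript $Y$ denotes pullback to $Y$, for algebras, modules and $\KK$-classes alike. For a Hilbert $C_0(Y)$-module $E$ we put $\cQ(E)=\cL(E)/\cK(E)$, and $\equiv$ means equality modulo compact operators. An operator $T$ is \emph{locally compact} if $fT$ is compact for all $f\in C_0(Y)$. Let $L$ be the $G$-Hilbert $C_0(X)$-module with fibres $L^2(G^x,\lambda^x)$ and the left translation action.

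We rely on the following known facts.
\begin{enumerate}
\item[(F1)] A proper $G$-space $Y$ has a cut-off function $\chi$ \cite[Proposition 6.11]{TuN}. Hence $\eta_Y(y)(g)=\chi(g^{-1}y)^{1/2}$ is an invariant continuous section of $L_Y$ by nonnegative unit vectors.
\item[(F2)] Proper groupoids satisfy the Baum--Connes conjecture with coefficients; see \cite[Proposition 6.25]{TuN} and \cite{TuA}. For proper $Y$, the full and reduced crossed products of $G\ltimes Y$-algebras agree. They preserve exact sequences and inductive limits.
\item[(F3)] If $Y$ is proper and $G$-compact, each element of $\KK^G_*(C_0(Y),A)$ defines a class in $\Kt_*(G;A)$, and every class arises this way. The class is unchanged by pushing forward along an equivariant map of such spaces. For any $G$-space $Y$ and $G\ltimes Y$-algebra $A$ this gives a forgetful map $\Kt_*(G\ltimes Y;A)\to\Kt_*(G;A)$, compatible with assembly and with Kasparov products.
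\item[(F4)] In $\KK^G$ the exterior product over $X$ is graded commutative, and the Thom isomorphism holds for complex $G$-vector bundles \cite{LG}. The category $\KK^G$ is triangulated by mapping cone sequences, and every morphism is isomorphic to the class of an equivariant $*$-homomorphism \cite[Section 1.1]{BP}.
\item[(F5)] Let $C$ be a separable nuclear continuous $C_0(X)$-algebra, and let $X^+$ be the one-point compactification of $X$. Then $\id_C$ is a point-norm limit of composites $C\to M_n(C(X^+))\to C$ of $C_0(X)$-linear completely positive contractions \cite[Theorem 7.2]{Bau}.
\end{enumerate}

\begin{lemma}\label{lem:nuc}
Let $C$ be as in \textup{(F5)}.
\begin{enumerate}
\item If $E$ is a Hilbert $C_0(X)$-module, every $C_0(X)$-linear $*$-homomorphism $C\to\cQ(E)$ lifts to a $C_0(X)$-linear completely positive contraction $C\to\cL(E)$.
\item For every $C_0(X)$-algebra $A$ and $\mathrm C^*$-algebra $B$, the canonical surjection $(A\otimes B)\otimes_XC\to(A\otimes_XC)\otimes B$ is injective.
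\end{enumerate}
\end{lemma}
\begin{proof}
(1) To lift a map on $M_n(C(X^+))$, lift its restriction to $M_n$ and extend $C(X^+)$-linearly. Liftable maps are closed under point-norm limits by \cite[Theorem 6]{Arv}. The proof there only adds maps and compresses them by elements of $\cL(E)$, so it preserves $C_0(X)$-linearity.

(2) For $\varphi\colon C\to M_n(C(X^+))$ as in (F5), the map $\id\otimes\varphi\colon(A\otimes B)\otimes_XC\to M_n(A\otimes B)$ factors through the surjection. So the kernel is annihilated by maps that converge pointwise to the identity.
\end{proof}

Since $r$ and $d$ are open, part (2) applies to $C=C_0(G)$. It shows that $A\otimes B$ is a $G$-algebra whenever $A$ is, with no exactness assumption. Moreover
\begin{equation}\label{eq:tensor}
(A\otimes B)\rtimes_rG\cong(A\rtimes_rG)\otimes B,
\end{equation}
because both sides are the same algebra of operators on $(L\otimes_XA)\otimes B=L\otimes_X(A\otimes B)$.

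\begin{lemma}\label{lem:rank}
Let $Y$ be a proper $G$-space and $E$ a countably generated $G\ltimes Y$-Hilbert $C_0(Y)$-module. There are invariant closed submodules $V_1\subseteq V_2\subseteq\cdots$ with dense union, each of locally bounded finite rank.
\end{lemma}
\begin{proof}
Choose a strictly positive $k\in\cK(E)$ and put $\bar k_y=\int\chi(g^{-1}y)\,gk_{g^{-1}y}g^{-1}\,d\lambda^{p(y)}(g)$. This operator is positive, invariant, locally compact and injective on each fibre. Let $V_n$ be the closed range of $(\bar k-1/n)_+$.
\end{proof}

Let $V$ be one of these submodules. Then $Y$ is an increasing union of invariant open sets on which $V$ has bounded rank. Each is filtered by the finitely many open sets where the rank is at least $j$, and $V$ is a vector bundle over the successive differences. By (F2) and the five lemma, a homomorphism of $G\ltimes Y$-algebras induces an isomorphism on $\K_*(-\rtimes G)$ provided it does so over each invariant locally closed set on which $V$ is a vector bundle. We call this reduction \emph{stratifying by rank}.

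\section{A proper algebra}\label{sec:P}

Put $H=L\otimes\ell^2$ and $\BB=\{v\in H_x: x\in X,\ \|v\|\le1\}$. Give $\BB$ the weakest topology for which $p\colon\BB\to X$ and the functions $v\mapsto\langle v,\xi(p(v))\rangle$, $\xi\in H$, are continuous. Then $\BB$ is a second countable locally compact $G$-space, and $p$ is proper by the Banach--Alaoglu argument. The map $p$ is also open, since a continuous section passes through each point. The norm is lower semicontinuous on $\BB$, so
\[
Z=\{v\in\BB:\|v\|^2>1/2\}
\]
is an invariant open set.

\begin{lemma}
The $G$-space $Z$ is proper.
\end{lemma}
\begin{proof}
The open sets $Z_f=\{v:\|fv\|^2>1/2\}$, with $f\in C_c(G)$ and $0\le f\le1$, cover $Z$. If $v\in Z_f$ and $gv\in Z_{f'}$, then $|v|^2$ has mass greater than $1/2$ on both $\supp f$ and $g^{-1}\supp f'$. These sets therefore meet, and $g$ lies in the compact set $(\supp f')(\supp f)^{-1}$.
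\end{proof}

For $v\in\BB$ over $x$, let $H[v]$ be the real Hilbert space spanned by $H_x$, with inner product $\re\langle\cdot,\cdot\rangle$, and a unit vector $\tau$ whose orthogonal projection to $H_x$ is $v$. Thus $\tau\in H_x$ exactly when $\|v\|=1$. The complex Clifford $\mathrm C^*$-algebra $\Cl(H[v])$ is the universal unital algebra generated by self-adjoint elements $\tau$ and $c(\xi)$, real linear in $\xi\in H_x$, subject to
\begin{equation}\label{eq:cl}
\tau^2=1,\qquad c(\xi)^2=\|\xi\|^2,\qquad \tau c(\xi)+c(\xi)\tau=2\re\langle v,\xi\rangle .
\end{equation}
The norm of a polynomial in $n$ Clifford generators depends continuously on their Gram matrix $M$, because it can be computed in $\Cl(\RR^n)$ from the columns of $M^{1/2}$. So the algebras $\Cl(H[v])$ form a continuous field over $\BB$.

Let $Q$ be the algebra of its sections vanishing at infinity. It is a $G\ltimes\BB$-algebra. It is generated by the elements $f\tau$ and $c(\xi)$, with $f\in C_0(X)$ and $\xi\in H$, since their anticommutators generate $C_0(\BB)$. Let $Q^0$ be the even part of $Q$, and set
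\[
P=C_0(Z)\,Q^0 .
\]
We regard $P$ as \emph{trivially graded}. It is separable, nuclear and proper. It is a continuous field over $X$ because $Z\to X$ is open.

For a finite-dimensional complex Hilbert space $V\neq0$ we have canonical identifications
\begin{equation}\label{eq:spin}
\Cl^0(V\oplus\RR)\cong\Cl(V)\cong\End(\Lambda V),\qquad
\Cl^0(V)\cong\End(\Lambda^{\rm ev}V)\oplus\End(\Lambda^{\rm odd}V),
\end{equation}
compatible with the inclusion $\Cl^0(V)\subseteq\Cl^0(V\oplus\RR)$.

\begin{prop}\label{prop:vanish}
If $\K_*(A_U\rtimes G)=0$ for all invariant open $U\subseteq Z$, then $\K_*((A\otimes_XP)\rtimes G)=0$.
\end{prop}
\begin{proof}
By the six-term sequence, the hypothesis extends to invariant locally closed subsets of $Z$. Choose $V_n\subseteq H_Z$ as in Lemma \ref{lem:rank}. Let $P_n\subseteq P$ consist of the sections with values in $\Cl^0(V_n+\RR\tau)$. These subalgebras increase and have dense union, so it suffices to treat each $P_n$.

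Stratify by rank, and split each stratum into the closed set where $\tau\in V_n$ and its complement. On the complement, normalising the component of $\tau$ orthogonal to $V_n$ gives an equivariant identification $V_n+\RR\tau\cong V_n\oplus\RR$. By \eqref{eq:spin}, the restriction of $P_n$ to each piece $Z'$ is equivariantly Morita equivalent to one or two copies of $C_0(Z')$. The claim follows.
\end{proof}

\section{The Dirac element}\label{sec:D}

\subsection{An operator on Fock space}
We first realise the relations \eqref{eq:cl} modulo compact operators, with the last anticommutator central. Braces denote anticommutators.

\begin{prop}\label{prop:fock}
There are a graded $G$-Hilbert $C_0(X)$-module $\cF=\cF^+\oplus\cF^-$, an equivariant fibrewise real linear map $c$ from $H$ to the odd self-adjoint operators on $\cF$ with $c(\xi)^2=\langle\xi,\xi\rangle$, and an odd self-adjoint operator $F$, such that:
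\begin{enumerate}
\item $(\cF,F)$ is a Kasparov cycle representing $1\in\KK^G(C_0(X),C_0(X))$;
\item $[\{F,c(\xi)\},c(\xi')]$ is compact for all $\xi,\xi'\in H$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: the module.} Grade $\CC^2$ by an even basis vector $e_0$ and an odd one $e_1$, and let $\varepsilon$ exchange them. Let $\cF_n\subseteq(H\otimes\CC^2)^{\otimes n}$ consist of the graded symmetric tensors, with tensor products over $C_0(X)$ and $\cF_0=C_0(X)$. Then $\cF=\bigoplus_n\cF_n$ is the tensor product of the bosonic and fermionic Fock modules of $H$.

Let $b^*(\xi)$ and $\psi^*(\xi)$ be the creation operators of $\xi\otimes e_0$ and $\xi\otimes e_1$. Put $c=\psi+\psi^*$ and $\phi=b+b^*$. Then $c(\xi)^2=\langle\xi,\xi\rangle$, the operator $\phi(\xi)$ commutes with $c(\xi')$, and $\|\phi(\xi)|_{\cF_n}\|\le2\sqrt{n+1}\,\|\xi\|$.

For a self-adjoint operator $k$ on $H$, define $S_n(k)=\sum_{j=1}^nk_j\varepsilon_j$ on $\cF_n$. The index $j$ indicates the tensor factor, and Koszul signs make the $\varepsilon_j$ anticommute. The sum $S(k)=\bigoplus_nS_n(k)$ is the odd derivation extending $k\otimes\varepsilon$. Hence
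\begin{equation}\label{eq:S}
S_n(k)^2=\sum_jk_j^2,\qquad\{S(k),c(\xi)\}=\phi(k\xi),\qquad[S(k)^2,\psi^*(\xi)]=\psi^*(k^2\xi).
\end{equation}
In particular $\|S_n(k)\|\le\sqrt n\,\|k\|$.

\emph{Step 2: weights.} Fix a strictly positive contraction $k_0\in\cK(H)$ and an exhaustion of $G$ by compact sets $K_i$. Choose inductively $f_i\in C_c((0,1])$ with $0\le f_i\le1$ and $f_{i+1}=1$ on $\supp f_i\cup[1/i,1]$, such that $u_i=f_i(k_0)$ satisfies
\[
\|gu_ig^{-1}-u_i\|\le2^{-i}\qquad(g\in K_i).
\]
This is possible by the usual convexity argument. Indeed, along an approximate unit these differences tend to $0$ strictly in $\cK(r^*H|_{K_i})$, hence weakly, so suitable convex combinations tend to $0$ in norm.

Put $h=\sum_i(1-u_i)$. This is a regular positive operator with compact resolvent, and its $m$-th partial sum is $\min(h,m)$. Over a compact subset of $G$, the operators $g\min(h,m)g^{-1}-\min(h,m)$ converge in norm to a bounded operator $\delta$.

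For $t\ge1$ and $n\ge1$, define $S_n(t+h)$ by the joint functional calculus of $h_1,\dots,h_n$. It has compact resolvent, and $|S_n(t+h)|\ge t\sqrt n$. Its resolvent is the norm limit of that of $S_n(t+\min(h,m))$ as $m\to\infty$. The resolvent identity therefore shows that $gS_n(t+h)g^{-1}$ and $S_n(t+h)$ differ by $S_n(\delta)$.

\emph{Step 3: the operator.} Let $T,T'$ be regular self-adjoint operators with compact resolvents, with $|T|,|T'|\ge a>0$ and $T-T'$ bounded. Then
\[
\sgn T-\sgn T'=\frac1\pi\int_\RR(T+is)^{-1}(T'-T)(T'+is)^{-1}\,ds,
\]
and consequently
\begin{equation}\label{eq:sgn}
\sgn T-\sgn T'\text{ is compact, of norm at most }\|T-T'\|/a.
\end{equation}
Define
\[
F=0\text{ on }\cF_0,\qquad F=\sgn S_n(n+h)\text{ on }\cF_n\quad(n\ge1).
\]
Then $1-F^2$ is the projection onto $\cF_0$. Over a compact subset of $G$, \eqref{eq:sgn} shows that $gFg^{-1}-F$ is compact on $\cF_n$, with norm at most $\|\delta\|/n$. So $(\cF,F)$ is a cycle.

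Let $F'$ be $0$ on $\cF_0$ and $n^{-1/2}S_n(1)$ on $\cF_n$. It is invariant, and $(\cF,F')$ is the unit cycle plus a degenerate one. On $\cF_n$, both $F$ and $F'$ have the form $\sum w_j\varepsilon_j$ with commuting $w_j\ge0$. Thus $\{F,F'\}\ge0$, and normalising $F\cos s+F'\sin s$, for $0\le s\le\pi/2$, gives an operator homotopy. This proves (1).

\emph{Step 4: the commutator.} By density, assume that $\xi,\xi'$ have compact spectral support for $h$. We compute on vectors with compact joint spectral support for the $h_j$. Fix $n$ and put $t=n+1$, $S=S(t+h)$ and $R=(1+|S|)^{-1}$. All estimates below are on the summands $\cF_m$ with $|m-n|\le2$, as $n\to\infty$.

The operator $R$ is locally compact on each summand, with norm $O(n^{-3/2})$. By \eqref{eq:sgn}, $F-SR$ is locally compact there, with norm $O(1/n)$. By \eqref{eq:S}, the commutator $T=[|S|,\psi^*(\xi)]$ satisfies $|S|T+T|S|=\psi^*((t+h)^2\xi)$. Hence on $\cF_m$
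\[
T=\int_0^\infty e^{-s|S|}\psi^*((t+h)^2\xi)e^{-s|S|}\,ds,\qquad
\|T|_{\cF_m}\|\le\frac{\|(t+h)^2\xi\|}{t\sqrt{m+1}} .
\]
So $[|S|,c(\xi)]$ is bounded on each summand, with norm $O(\sqrt n)$. It follows that $[R,c(\xi)]=-R[|S|,c(\xi)]R$ and $S[R,c(\xi)]$ are locally compact, with norms $O(n^{-5/2})$ and $O(1/n)$ respectively.

Since $\{SR,c(\xi)\}=S[R,c(\xi)]+\phi((t+h)\xi)R$, we obtain
\[
[\{SR,c(\xi)\},c(\xi')]=[S[R,c(\xi)],c(\xi')]+\phi((t+h)\xi)\,[R,c(\xi')].
\]
Here $\phi((t+h)\xi)$ has norm $O(n^{3/2})$. Therefore $[\{F,c(\xi)\},c(\xi')]$ is locally compact on $\cF_n$, with norm $O(1/n)$. It changes the degree by at most two, so it is locally compact on $\cF$. Finally, every element of $H$ is a positive function in $C_0(X)$ times another element of $H$. This gives (2).
\end{proof}

\begin{lemma}\label{lem:sigma}
There is a graded $C_0(X)$-linear $*$-homomorphism $\sigma\colon Q\to\cQ(\cF)$ with $\sigma(f\tau)=fF$ and $\sigma(c(\xi))=c(\xi)$. It is equivariant: the action of $G$ intertwines the induced maps $d^*Q\to\cQ(d^*\cF)$ and $r^*Q\to\cQ(r^*\cF)$.
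\end{lemma}
\begin{proof}
Consider the subalgebra of $\cQ(\cF)$ generated by $F$, $c(H)$ and $C_0(X)$. The elements $\{F,c(\xi)\}$ are central in it, by Proposition \ref{prop:fock}(2) and because $[F,\{F,c(\xi)\}]=[F^2,c(\xi)]\equiv0$.

An irreducible representation of this subalgebra either annihilates $C_0(X)$, and hence all $fF$ and $c(\xi)$, or restricts to evaluation at a point $x$. In the second case it sends $\frac12\{F,c(\xi)\}$ to a real linear functional of $\xi(x)$ of norm at most one. This functional is $\re\langle v,\cdot\rangle$ for some $v\in\BB$, so the relations \eqref{eq:cl} hold with $F$ in place of $\tau$. Thus every polynomial without constant term in the $fF$ and $c(\xi)$ has norm at most that of the corresponding element of $Q$. This defines $\sigma$.

The algebra $r^*Q$ is generated by the $f\tau$ with $f\in C_0(G)$ and the $c(\zeta)$ with $\zeta\in r^*H$. On these elements equivariance follows from Proposition \ref{prop:fock}(1) and the equivariance of $c$.
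\end{proof}

\subsection{An equivariant dilation}
Compress $\sigma|_P$ to $\cF^+$, and choose a lift $s\colon P\to\cL(\cF^+)$ by Lemma \ref{lem:nuc}(1). From now on all modules are ungraded.

\begin{lemma}\label{lem:dil}
There are a $G$-Hilbert $C_0(X)$-module $E$, an equivariant $C_0(X)$-linear representation $\pi\colon P\to\cL(E)$, and an equivariant adjointable isometry $\iota\colon L\otimes_X\cF^+\to E$ with the following property. The operators $\iota_\eta=\iota(\eta\otimes\cdot)$ satisfy
\begin{equation}\label{eq:dil}
\pi(a)\iota_\eta\equiv\iota_\eta s(a)\qquad(a\in P,\ \eta\in L).
\end{equation}
\end{lemma}
\begin{proof}
Let $\pi_0\colon P\to\cL(E_0)$ and $\iota_0\colon\cF^+\to E_0$ be the Stinespring dilation of the unitisation of $s$. Then $\pi_0$ is $C_0(X)$-linear. Also $\pi_0(a)\iota_0\equiv\iota_0s(a)$, because $s(a^*a)\equiv s(a)^*s(a)$.

Complete $\Gamma_c(G,d^*E_0)$ for the inner product $x\mapsto\int\langle\zeta(g),\zeta'(g)\rangle\,d\lambda^x(g)$ to obtain $E$. Let $G$ act by left translation, and put
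\[
(\pi(a)\zeta)(g)=\pi_0\bigl(g^{-1}a(r(g))\bigr)\zeta(g),\qquad
(\iota_\eta\omega)(g)=\eta(g)\,\iota_0\,g^{-1}\omega(r(g)).
\]
Both $\pi$ and $\iota$ are equivariant. For $\eta\in C_c(G)$, the operator $\pi(a)\iota_\eta-\iota_\eta s(a)$ is given by the field
\[
\eta(g)\Bigl(\bigl(\pi_0(g^{-1}a)\iota_0-\iota_0s(g^{-1}a)\bigr)g^{-1}+\iota_0\bigl(s(g^{-1}a)g^{-1}-g^{-1}s(a)\bigr)\Bigr).
\]
By Lemma \ref{lem:sigma}, this is a compactly supported element of $\cK(r^*\cF^+,d^*E_0)$. It is a uniform limit, with supports in a fixed compact set, of finite sums of fields $\zeta(g)\langle\omega(r(g)),\cdot\rangle$ with $\zeta\in\Gamma_c(G,d^*E_0)$ and $\omega\in\cF^+$. Such sums define finite rank operators $\cF^+\to E$. This proves \eqref{eq:dil}.
\end{proof}

By \eqref{eq:dil}, the equivariant representation $k\mapsto\iota(k\otimes1)\iota^*$ of $\cK(L)$ commutes with $\pi$ modulo compact operators. The two representations thus define a homomorphism
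\[
\Pi\colon P\otimes_X\cK(L)\to\cQ(E).
\]

Let $Y$ be any $G$-space, and pull all these objects back to $Y$. Let $\eta$ be an invariant continuous unit section of $L$ over $Y\times_XZ$, and $e_\eta$ the associated field of rank one projections. Then $ae_\eta\in P_Y\otimes_Y\cK(L_Y)$ for $a\in P_Y$. We claim that there is a self-adjoint $e\in\cL(E_Y)$ with
\begin{equation}\label{eq:e}
\pi(a)e=\Pi(ae_\eta)\quad\text{in }\cQ(E_Y),\text{ for all }a\in P_Y.
\end{equation}
To see this, formally adjoin the elements $a\otimes1$ to $P_Y\otimes_Y\cK(L_Y)$. The maps $\Pi$ and $\pi$ together give a homomorphism from this split extension to $\cQ(E_Y)$. Let $\mathfrak A\subseteq\cL(E_Y)$ be the preimage of its image. The projection $e_\eta$ is a multiplier of the extension, and hence gives a multiplier of $\mathfrak A/\cK(E_Y)$. Since $\mathfrak A$ is separable, the noncommutative Tietze theorem lifts it to $M(\mathfrak A)\subseteq\cL(E_Y)$.

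Equation \eqref{eq:e} implies that $[\pi(a),e]$ and $\pi(a)(e^2-e)$ are compact. It also determines $\pi(a)e$ modulo compact operators. Over the arrows of $G\ltimes Y$, both $e$ and $geg^{-1}$ satisfy the same equation \eqref{eq:e}, so $e$ is invariant in the sense required of a Kasparov cycle. We obtain a class
\[
D(\eta)=[E_Y,\pi,2e-1]\in\KK_1^{G\ltimes Y}(P_Y,C_0(Y)),
\]
independent of $e$ and compatible with pullback. Taking $Y=X$, we define the \emph{Dirac element}
\[
D=D(\eta_Z)\in\KK_1^G(P,C_0(X)).
\]

\subsection{A local Bott element}
Now let $Y$ be proper, and let $\xi$ be an invariant continuous unit section of $H_Y$, for instance $\eta_Y$ tensored with a unit vector of $\ell^2$. On $Y\times_X\BB$ put
\[
q(y,v)=\re\langle v,\xi(y)\rangle,\qquad u=\tau c(\xi),\qquad W=\{q\ge3/4\}.
\]
Then $u$ is an invariant even unitary section with $u+u^*=2q$. The projection $W\to Y$ is proper, and $W\subseteq Y\times_XZ$ because $9/16>1/2$.

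Fix a map $\kappa\colon\TT\to\TT$ of degree one with $\kappa(z)=1$ for $\re z\le3/4$. The unitary $w=\kappa(u)$ equals $1$ where $q\le3/4$. Hence $f\otimes f'\mapsto f(w)f'$ defines an equivariant homomorphism
\[
C_0(\TT\setminus\{1\})\otimes C_0(W)\to P_Y,
\]
which is linear over $Y\times_XZ$. Its range lies in the ideal $J$ of $P_Y$ given by the open set $\{q>3/4\}$. Let
\[
\Theta_W\in\KK_1^{G\ltimes(Y\times_XZ)}(C_0(W),P_Y)
\]
be its class. Composing with $C_0(Y)\to C_0(W)$ gives $\Theta\in\KK_1^{G\ltimes Y}(C_0(Y),P_Y)$.

\begin{prop}\label{prop:index}
We have $\Theta\otimes D_Y=\pm1$ in $\KK^{G\ltimes Y}(C_0(Y),C_0(Y))$.
\end{prop}
\begin{proof}
Apply the construction of $D(\eta)$ over $Y\times[0,1]$ to the section $(t\eta_Y^2+(1-t)\eta_Z^2)^{1/2}$. This gives $D_Y=D(\eta_Y)$. For the section $\eta_Y$ we may take $e=jj^*$, where $j=\iota_{\eta_Y}\colon\cF^+_Y\to E_Y$ is an invariant isometry.

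The unitary $\tilde w=1+\pi(w-1)$ and the projection $e$ are exactly invariant. Their commutator lies in the algebra $I$ of invariant locally compact operators on $E_Y$. Apply the ordinary index formula with coefficients in a separable subalgebra of $I$, followed by the equivariant map $I\otimes C_0(Y)\to\cK(E_Y)$. It shows that, up to sign, $\Theta\otimes D_Y$ is the class of the Fredholm operator $j^*\tilde wj$ on $\cF_Y^+$.

By \eqref{eq:dil} and Lemma \ref{lem:sigma}, $j^*\tilde wj$ equals $\kappa(Fc(\xi))$ modulo locally compact operators. Since $\kappa$ is homotopic to the identity of $\TT$, this operator has the same class as $Fc(\xi)$. Finally, $c(\xi)\colon\cF_Y^+\to\cF_Y^-$ is an invariant unitary, and $F\colon\cF_Y^-\to\cF_Y^+$ has class $-1$ by Proposition \ref{prop:fock}(1).
\end{proof}

\section{The Going-Down principle}\label{sec:GD}

Using (F2) for the proper groupoid $G\ltimes Z$, define $\Phi_A$ as the composite
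\begin{equation}\label{eq:Phi}
\begin{split}
\K_{*+1}((A\otimes_XP)\rtimes G)&\cong\Kt_{*+1}(G\ltimes Z;A\otimes_XP)\\
&\longrightarrow\Kt_{*+1}(G;A\otimes_XP)\xrightarrow{\ 1_A\otimes D\ }\Kt_*(G;A).
\end{split}
\end{equation}
It is natural in $A$. By naturality of assembly, $\mu_A\circ\Phi_A$ is the product with the descent of $1_A\otimes D$.

\begin{prop}\label{prop:onto}
The map $\Phi_A$ is surjective.
\end{prop}
\begin{proof}
Let $Y$ be proper and $G$-compact, and let $x\in\KK^G_*(C_0(Y),A)$. The class $x\otimes1_P$ is linear over $Z$, so we can form
\[
\tilde x=\Theta_W\otimes(x\otimes1_P)\in\KK_{*+1}^{G\ltimes Z}(C_0(W),A\otimes_XP).
\]
The space $W$ is $G$-compact because $W\to Y$ is proper. Thus $\tilde x$ defines an element of $\Kt_{*+1}(G\ltimes Z;A\otimes_XP)$. By commutativity of the exterior product, its image in $\Kt_*(G;A)$ is represented by
\[
\Theta_W\otimes(x\otimes1_P)\otimes(1_A\otimes D)=\pm\,\Theta_W\otimes D_Y\otimes x\in\KK^G_*(C_0(W),A).
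\]
Pushing forward along $W\to Y$ does not change this class, by (F3). The result is $\pm\Theta\otimes D_Y\otimes x=\pm x$.
\end{proof}

\begin{thm}[Going-Down]\label{thm:GD}
Suppose that $x\in\KK^G_*(A,A')$ induces an isomorphism from $\K_*(A_U\rtimes G)$ to $\K_*(A'_U\rtimes G)$ for every invariant open $U\subseteq Z$. Then it induces an isomorphism from $\Kt_*(G;A)$ to $\Kt_*(G;A')$.
\end{thm}
\begin{proof}
After suspending, assume that $x$ is even, and let $C$ be its cone as in (F4). Then $\K_*(C_U\rtimes G)=0$ for all $U$. Propositions \ref{prop:vanish} and \ref{prop:onto} give $\Kt_*(G;C)=0$. Now apply the Puppe sequence.
\end{proof}

For groups, the next result is proved in \cite{CEM}.

\begin{cor}\label{cor:proper}
If $A$ is a $G\ltimes Y$-algebra with $Y$ proper, then $\mu_A$ and the forgetful map $\Kt_*(G\ltimes Y;A)\to\Kt_*(G;A)$ are isomorphisms.
\end{cor}
\begin{proof}
The composite of these maps is the assembly map of $G\ltimes Y$, which is bijective. So it suffices to show that the forgetful map is onto. By (F2) and (F3),
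\[
\Kt_*(G\ltimes(Y\times_XZ);A\otimes_XP)\to\Kt_*(G\ltimes Z;A\otimes_XP)
\]
is bijective. As $1_A\otimes D$ is linear over $Y$, the surjection $\Phi_A$ therefore factors through $\Kt_*(G\ltimes Y;A)$.
\end{proof}

To prove that $\Phi_A$ is injective, we need a form of Bott periodicity over proper spaces.

\begin{prop}\label{prop:bott}
Let $Y$ be a proper $G$-space. For a $G\ltimes Y$-algebra $C$ put $\cT_*(C)=\K_*((A\otimes_XC)\rtimes G)$. Then $D_Y$ induces an isomorphism $\cT_{*+1}(P_Y)\to\cT_*(C_0(Y))$.
\end{prop}
\begin{proof}
Surjectivity follows from Proposition \ref{prop:index}. We prove injectivity in two steps.

\emph{Step 1: for every $\xi$, the homomorphism $\theta\colon C_0(\TT\setminus\{1\})\otimes C_0(Y)\to J$ defining $\Theta$ induces an isomorphism on $\cT_*$.}

Apply Lemma \ref{lem:rank} to $(\CC\xi)^\perp$. This exhausts $H_Y$ by invariant submodules $V=\CC\xi\oplus V'$ of locally bounded rank. Let $J(V)$ be built from $V$ as $J$ is built from $H_Y$. Orthogonal projection to $V$ in each fibre gives a continuous proper surjection between the ball bundles, and with it an embedding $J(V)\subseteq J$. These subalgebras contain the range of $\theta$, and their increasing union is dense. So we may replace $J$ by $J(V)$. Stratifying by rank, we may assume that $V$ is a vector bundle.

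Let $N=\{v\in V:\|v\|=1,\ q>3/4\}$. Radial coordinates identify the part $\{q>3/4\}$ of the ball bundle with $N\times(0,1]$. Realise $\tau$ as $(v,(1-\|v\|^2)^{1/2})\in V\oplus\RR$. By \eqref{eq:spin}, $J(V)$ then consists of the sections of $\End(\Lambda V)$ over $N\times(0,1]$ that are even on $N\times\{1\}$. It is therefore equivariantly Morita equivalent to $C_0(N)\otimes q\CC$, where
\[
q\CC=\{f\in C_0((0,1],M_2):f(1)\text{ is diagonal}\}
\]
is $\KK$-equivalent to $\CC$. Also $N$ is equivariantly homeomorphic, over $Y$, to the total space of $\RR i\xi\oplus V'$.

By the Thom isomorphism, $J(V)$ is thus $\KK^{G\ltimes Y}$-equivalent to $C_0(\RR)\otimes C_0(Y)$. Under this equivalence $\theta$ becomes an element of the commutative ring $\KK^{G\ltimes Y}(C_0(Y),C_0(Y))$. It has a one-sided inverse by Proposition \ref{prop:index}, so it is invertible.

\emph{Step 2: every element of $\cT_*(P_Y)$ comes from $\cT_*(J)$ for some $\xi$.}

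Let $\Omega_n$ be the set of $(y,v)$ for which the component of $v$ in $L\otimes\CC^n$ has squared norm greater than $1/2$. These invariant open sets increase to $Y\times_XZ$. Hence a given element comes from the ideal $P_Y|_{\Omega_n}$ for some $n$. Take $\xi$ to be $\eta_Y$ tensored with the $(n+1)$-st basis vector of $\ell^2$. For $t\in\RR$ put
\[
\tau_t=\frac{\tau+((\cosh t-1)q+\sinh t)\,\xi}{\cosh t+q\sinh t}\in H[v].
\]
This is a unit vector, and together with $H_{p(v)}$ it spans $H[v]$. Let $v_t$ be its projection to $H_{p(v)}$. Then $v\mapsto v_t$ is a continuous equivariant flow on $Y\times_X\BB$, namely a hyperbolic translation in the Klein model. The isometries $H[v_t]\to H[v]$ that fix $H_{p(v)}$ and send $\tau$ to $\tau_t$ lift it to a continuous path of equivariant automorphisms of $Q^0_Y$.

On $\Omega_n$ we have $\|v\|^2>q^2+1/2$, and so
\[
1-\|v_t\|^2=\frac{1-\|v\|^2}{(\cosh t+q\sinh t)^2}\le\frac{1-\|v\|^2}{1-q^2}<\frac12 .
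\]
Thus the flow keeps $\Omega_n$ inside $Y\times_XZ$. Since $q^2<1/2$ on $\Omega_n$, the function $q(v_t)=(q+\tanh t)/(1+q\tanh t)$ tends to $1$ uniformly there as $t\to\infty$. The inclusion $P_Y|_{\Omega_n}\to P_Y$ is therefore homotopic to a homomorphism into $J$.

By the two steps, every element of $\cT_{*+1}(P_Y)$ has the form $\Theta_*(y)$ for some $\xi$ and some $y\in\cT_*(C_0(Y))$. Its image under $D_Y$ is $\pm y$, which proves injectivity.
\end{proof}

\begin{thm}\label{thm:iso}
The map $\Phi_A$ is an isomorphism for every $G$-algebra $A$.
\end{thm}
\begin{proof}
The forgetful map in \eqref{eq:Phi} is bijective by Corollary \ref{cor:proper}. The last map in \eqref{eq:Phi} is bijective by Theorem \ref{thm:GD} and Proposition \ref{prop:bott}.
\end{proof}

\section{Continuity of topological K-theory}\label{sec:cont}

Inductive limits of $G$-algebras are discussed in \cite[Section 3]{BD}. Continuity was proved for groups in \cite{CE}, and for ample and \'etale groupoids in \cite{BD,BP,Mao}. In the general case it now follows directly.

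\begin{thm}
If $A=\varinjlim A_n$ is the limit of a sequence of $G$-algebras, then $\Kt_*(G;A)\cong\varinjlim\Kt_*(G;A_n)$.
\end{thm}
\begin{proof}
The functor $A\mapsto(A\otimes_XP)\rtimes G$ preserves inductive limits by (F2). Apply Theorem \ref{thm:iso}.
\end{proof}

\begin{cor}
Suppose in addition that every $\mu_{A_n}$ is bijective. If the connecting maps are injective, or if $G$ is exact, then $\mu_A$ is bijective.
\end{cor}
\begin{proof}
It suffices to show that $\varinjlim(A_n\rtimes_rG)\to A\rtimes_rG$ is bijective. It has dense range. Reduced crossed products preserve inclusions, which settles the first case. In the second case, the kernel of $A_n\rtimes_rG\to A\rtimes_rG$ is $\ker(A_n\to A)\rtimes_rG$. This is the closure of $\bigcup_m\ker(A_n\to A_m)\rtimes_rG$, so it vanishes in the limit.
\end{proof}

\section{A mixed K\"unneth formula}\label{sec:kun}

The functor $B\mapsto\Kt_*(G;A\otimes B)$ is homotopy invariant, stable and split exact, so it factors through $\KK$. Letting $\K_*(B)=\KK_*(\CC,B)$ act defines $\alpha_G$. For exact $A$ this is the map of \cite{BD}. We use the following standard reformulation of the K\"unneth formula.

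\begin{lemma}\label{lem:N}
A separable $\mathrm C^*$-algebra $C$ lies in $\cN$ if and only if $\K_*(C\otimes B)=0$ for every separable $B$ with $\K_*(B)=0$.
\end{lemma}
\begin{proof}
Necessity is clear. For sufficiency, it is enough by \cite[Proposition 4.2]{CEO} to show that $\alpha$ is bijective when $\K_*(B)$ is free. Replace $B$ by its stabilised suspension. Then there is a homomorphism $B_0\to B$ inducing an isomorphism on $\K$-theory, where $B_0$ is a direct sum of copies of $C_0(\RR)$ and $C_0(\RR^2)$; compare \cite{Sch}. Its mapping cone has zero $\K$-theory, so $\K_*(C\otimes B_0)\cong\K_*(C\otimes B)$. For $B_0$, the map $\alpha$ is bijective by Bott periodicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dirac}]
By Theorem \ref{thm:iso}, only the last assertion remains. Put $C=(A\otimes_XP)\rtimes G$. Theorem \ref{thm:iso}, Lemma \ref{lem:nuc}(2) and \eqref{eq:tensor} give
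\begin{equation}\label{eq:key}
\Kt_*(G;A\otimes B)\cong\K_{*+1}(C\otimes B).
\end{equation}
This isomorphism is natural in $B$, and so respects the action of $\KK$. Up to the usual signs, it turns $\alpha_G$ into $\alpha$. Hence \eqref{eq:M} for $A$ is the sequence \eqref{eq:K} for $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B$ be separable with $\K_*(B)=0$. An invariant open set $U\subseteq Z$ is a proper $G$-space with open anchor map. By Lemma \ref{lem:nuc}(2), \eqref{eq:tensor} and the hypothesis,
\[
\K_*((A\otimes B)_U\rtimes G)\cong\K_*((A_U\rtimes G)\otimes B)=0 .
\]
Propositions \ref{prop:vanish} and \ref{prop:onto} give $\Kt_*(G;A\otimes B)=0$. Now \eqref{eq:key}, Lemma \ref{lem:N} and Theorem \ref{thm:dirac} prove (1).

For such $B$, the map $\mu_{A\otimes B}$ has zero domain. It is therefore surjective exactly when $\K_*((A\rtimes_rG)\otimes B)=0$. Lemma \ref{lem:N} gives (2).

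Finally, if the fibres of $A$ are of type I and $Y$ is proper, then $A_Y\rtimes G$ is of type I \cite[Proposition 10.3]{TuA}. It therefore belongs to $\cN$.
\end{proof}

The proof of (2) applies to every $A\in\cN_G$. The hypothesis of Theorem \ref{thm:main} is in fact equivalent to requiring that $A_Y\in\cN_G$ for all $G$-spaces $Y$ with open anchor map. In one direction, the hypothesis passes from $A$ to $A_Y$. In the other, apply (2) and Corollary \ref{cor:proper} to $A_Y$ for proper $Y$.

\section{Applications}\label{sec:app}

\subsection{Groupoid algebras}
\begin{cor}
The algebra $C_0(X)$ always belongs to $\cN_G$. If the assembly map of $G$ is surjective for all separable coefficients, then $C_r^*(G)\in\cN$, and $C_r^*(G;\Sigma)\in\cN$ for every twist $\Sigma$ over $G$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main} to $C_0(X)$. For a twist we argue as in \cite{BD}. By \cite[Proposition 5.1]{vEW}, $C_r^*(G;\Sigma)$ is Morita equivalent to $\cK(E)\rtimes_rG$ for an action of $G$ on the compact operators of a Hilbert $C_0(X)$-module $E$. The fibres of $\cK(E)$ are of type I.
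\end{proof}

\subsection{\'Etale groupoids}
\begin{prop}\label{prop:etale}
Let $G$ be \'etale, and suppose that $A|_K\rtimes K\in\cN$ for every proper open subgroupoid $K$. If $G$ is ample, assume this only for compact open $K$. Then the hypothesis of Theorem \ref{thm:main} holds.
\end{prop}
\begin{proof}
Let $\K_*(B)=0$ and put $A'=A\otimes B$. Then $\K_*(A'|_K\rtimes K)=0$ for all proper open $K$; in the ample case, exhaust $K^{(0)}$ by compact open sets. By Lemmas \ref{lem:nuc}(2) and \ref{lem:N}, it suffices to show that $\K_*(A'_Y\rtimes G)=0$ for every proper $Y$.

By \cite[Proposition 3.2]{BP}, $Y$ is locally induced from open subgroupoids $\Gamma\ltimes O$ with $\Gamma$ finite. Mayer--Vietoris sequences, continuity and Morita invariance reduce us to $G=\Gamma\ltimes O$. Then $A'_Y$ is the restriction of $C_0(Y)\otimes A'$ to the graph of $p$, which is closed in $Y\times O$. So it is enough to treat the restriction of $C_0(Y)\otimes A'$ to an invariant open subset of $Y\times O$.

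By continuity, we may take this subset to be the union of a finite invariant family of open boxes. Decompose it using the atoms of the Boolean algebras generated by the sides. This reduces the claim to
\[
\K_*((C_0(Y')\otimes A'|_{O'})\rtimes\Lambda)=0,
\]
where $\Lambda\le\Gamma$, and $Y'$ and $O'$ are $\Lambda$-invariant and locally closed. As $O'$ is a difference of $\Lambda$-invariant open sets, $\K_*(A'|_{O'}\rtimes\Lambda')=0$ for all $\Lambda'\le\Lambda$. Induction on cells proves the claim with a finite $\Lambda$-CW complex in place of $Y'$. The one-point compactification of $Y'$ is an inverse limit of such complexes, so continuity completes the proof.
\end{proof}

\subsection{A fibrewise hypothesis is not enough}
The following variation on the examples of Dadarlat \cite[Section 3]{Dad} shows that Theorem \ref{thm:main} fails if one assumes only that $A_x\rtimes K\in\cN$ for all $x\in X$ and all compact subgroups $K\subseteq G_x^x$.

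\begin{ex}\label{ex:fibres}
Choose a full projection in a matrix algebra over $C(S^2)\otimes\mathcal O_\infty$ whose class is the reduced Bott class, and let $C$ be the corresponding corner. Then $C$ is in the bootstrap class, $\K_1(C)=0$, and $[1]$ is part of a basis of $\K_0(C)\cong\mathbb Z^2$. In each fibre of $C$ we have $[1]=0$.

The infinite tensor product $C^{\otimes\infty}$ is a bootstrap algebra over $X=(S^2)^{\mathbb N}$. Its $\K_0$-group is free and nonzero, so $\CC$ is a $\KK$-retract of it. Its fibres are bootstrap algebras with zero $\K$-theory, and hence are $\KK$-contractible.

There is a separable algebra $A_0\notin\cN$: members of $\cN$ are $\K$-exact, and Skandalis found algebras that are not (see \cite{Ska} and \cite[Section 4]{CEO}). The fibres of $A=C^{\otimes\infty}\otimes A_0$ are $\KK$-contractible, so they lie in $\cN$. But $A\notin\cN$, since $A_0$ is a $\KK$-retract of $A$. For the groupoid $G=X$, all isotropy groups are trivial and all assembly maps are bijective, yet $A\notin\cN_G$ and $A\rtimes_rG=A\notin\cN$.
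\end{ex}

\end{document}
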